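# Koszul duality for the pre-Calabi–Yau properads: the remaining cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Emprin–Takeda properad $\mathsf Y$ is not Koszul. We also prove that the Poirier–Tradler dioperad $\mathsf W$ and the dioperad of balanced infinitesimal bialgebras are Koszul. This answers questions of Takeda and of Poirier and Tradler. For $\mathsf Y$ and for the Tradler–Zeinalian properad $\mathsf V$, we determine exactly the loop orders in which Koszulity holds.

## 1. Introduction

We work over a field $k$ of characteristic zero, with the Koszul sign rule. For $d\in\mathbb Z$ and $\varepsilon=\pm1$, let $\mathsf V_{d,\varepsilon}$ be generated by an associative product $\mu$ and a copairing $c=c'\otimes c''$ of degree $-d$, subject to
$$\tau c=\varepsilon c,\qquad xc'\otimes c''=(-1)^{d|x|}\,c'\otimes c''x,$$
where $\tau$ is the flip. Poirier and Tradler [PT] write $\mathcal V^{(d)}$ for the symmetric case and $\mathcal W^{(d)}$ for the antisymmetric case. Put $\mathsf V_d=\mathsf V_{d,(-1)^d}$. This is the sign that corresponds to pre-Calabi–Yau (pre-CY) algebras of dimension $d$.

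Let $\mathsf Y_d$ be the quadratic dioperad of Emprin and Takeda [ET]. Its homotopy algebras are the pre-CY algebras with zero copairing, such as chains on the based loop space of a closed oriented manifold. Let $\mathsf{BIB}_d$ govern balanced infinitesimal bialgebras with a coproduct of degree $1-d$ [Q].

Each presentation defines both a dioperad and a properad, and Koszulity is a different question for each.

### Previous results

* The double Poisson properad is Koszul (Leray [Le]).
* The dioperad $\mathsf V$ is Koszul ([PT], reproved in [Kh]). Poirier and Tradler ask whether the dioperad $\mathcal W^{(d)}$ is Koszul [PT, §4.2].
* The dioperad $\mathsf Y$ is Koszul (Takeda [T]). Takeda lists the properad $\mathsf Y$, the properad $\mathsf V$ and the dioperad $\mathsf{BIB}$ as open.
* The properad $\mathsf{BIB}$ is not Koszul (Merkulov [M1]).
* Merkulov [M2] recently gave a negative answer for the properad $\mathsf V$. He shows that the map to $\mathsf V$ from the dg properad $\mathsf{pCY}$ of pre-CY algebras is not a quasi-isomorphism.

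### New results

The cobar construction $\Omega(\mathsf P^{¡})$ is graded by *syzygy degree*, which is the weight minus the number of vertices. By definition, $\mathsf P$ is Koszul if the homology lies in syzygy degree $0$. In our cases the complex also splits by total *loop order* $L$.

**Theorem A.** *For every $d$, the properad $\mathsf Y_d$ is not Koszul. The map $\Omega(\mathsf Y_d^{¡})\to\mathsf Y_d$ is a quasi-isomorphism in loop order $L$ if and only if $L\le1$. For $L\geq 2$, the homology with one output, $L$ inputs, loop order $L$ and syzygy degree $L-1$ has dimension at least $(L-1)!$.*

**Theorem B.** *(i) All the dioperads $\mathsf V_{d,\varepsilon}$ are Koszul. In particular $\mathcal W^{(d)}$ is Koszul.*

*(ii) The dioperad $\mathsf{BIB}_d$ is Koszul.*

**Theorem C.** *Let $\mathsf V_d^{¡}$ be the full properadic Koszul dual. The map $\Omega(\mathsf V_d^{¡})\to\mathsf V_d$ is a quasi-isomorphism in loop order $L$ if and only if $L\le2$.*

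The statement that $\mathsf V$ is not Koszul is Merkulov's. However, $\mathsf{pCY}$ is the cobar construction of the *dioperadic* dual. The properadic dual is larger [PT, LV], and its extra generators kill homology: Proposition 3 shows that $\mathsf{pCY}\to\mathsf V$ already fails in loop order $1$. Theorem C treats the full dual, which we compute, and its proof is independent of [M2].

### Method

Theorem B(ii) uses Quesney's description of the Koszul dual of $\mathsf{BIB}$ [Q]. Instead of studying this dual through its presentation, he embeds it in a larger properad with a basis of cyclic words and reads off the cobar construction there.

We extend cyclic words, viewed as discs, to all surfaces. Once the larger properad contains the copairing, the directions of edges can be forgotten up to homotopy. For $\mathsf Y$, we adjoin the missing copairing together with a homotopy that kills it.

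Forgetting directions is analogous to the comparison of oriented and ordinary graph complexes by Willwacher and Živković [Z]. Proposition 3 is a version of the relation between ribbon quivers and moduli spaces found in [KTV].

## 2. Properads of surfaces

For a quadratic properad $\mathsf P=\mathcal F(E)/(R)$, put $\mathsf P^!=\mathcal F(s^{-1}E^*)/(R^\perp)$. For a weight-graded properad $C$, let $K(C)$ be the linear dual of its bar construction, taken in each arity and weight. Thus $K(\mathsf P^!)=\Omega(\mathsf P^{¡})$. These complexes are always graded by syzygy degree.

Let $\theta$ have degree $-1$. Tensoring $C$ with $\mathrm{End}_{k\theta}$ only tensors each component of $K(C)$ with a line. We apply this twist without further mention.

**Lemma 1.** *After this twist, the dual of the dioperad $\mathsf V_{d,\varepsilon}$ is $\mathsf V_{3-d,-\varepsilon}$. The dual of the properad is $\mathsf V_{3-d,-\varepsilon}/(\mu\circ c)$.*

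*Proof.* Each relation is a difference of two trees. Hence $R^\perp$ is generated by the corresponding sums and by the one-loop graph $\mu\circ c$. Tensor the dual generators with $\theta\otimes\theta\mapsto\theta$ and $1\mapsto\theta\otimes\theta$. The first map is odd, so both sums become differences. The second is antisymmetric of degree $-2$. ∎

A *surface* $\Sigma$ is compact, connected and oriented, with disjoint labelled boundary intervals called *legs*. There are $m\ge1$ outputs and $n\ge0$ inputs. We exclude the disc with one leg. Discs with two legs are *strips*, and all other surfaces are *stable*.

A *window* is a boundary circle without legs. The loop order is $L=\dim H_1(\Sigma)$. The mapping class group $\Gamma(\Sigma)$ fixes the legs pointwise and may rotate and permute windows. The *weight*
$$w(\Sigma)=n+2m-3+3L$$
is additive when outputs are glued to inputs.

Following Costello [C2], define the graded line
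$$\lambda_e(\Sigma)=\big(\det H_1(\Sigma,\mathrm{outputs})\big)^{\otimes e}.$$
If $\Sigma$ is obtained by gluing outputs of $\Sigma_2$ to inputs of $\Sigma_1$, excision gives an exact sequence
$$0\to H_1(\Sigma_1,\mathrm{out})\to H_1(\Sigma,\mathrm{out})\to H_1(\Sigma_2,\mathrm{out})\to0 .$$
The resulting isomorphisms of determinants make
$$\mathcal O_e=\bigoplus_\Sigma\lambda_e(\Sigma)_{\Gamma(\Sigma)}$$
a properad. A mapping class acts symplectically on $H_1(\Sigma)$ modulo boundary classes. It therefore acts on $\lambda_e$ by the $e$-th power of the sign of its permutation of the windows.

There is a morphism
$$\mathsf V_d\longrightarrow\mathcal O_{-d}.\tag{1}$$
It sends $\mu$ to the disc with two inputs and one output. It sends $c$ to the strip with two outputs, oriented by the path from the first output to the second. The flip acts on this element by $(-1)^d$. The two sides of each relation give the same disc and the same path.

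We use four properads derived from $\mathcal O_{d-3}$:

* $Q$ is its quotient by the surfaces with a window.
* $D$ is its quotient by all surfaces other than discs.
* $D^Y\subset D$ omits the strip $c$.
* $D^B\subset D$ omits all discs without inputs.

Thus $D$ is the properad of cyclic words, and $K(D)=\mathsf{pCY}$ [LV, ET]. We use the known identifications
$$\mathsf Y_d^!=D^Y,\qquad \mathsf{BIB}_d^!=D^B,\tag{2}$$
valid for both dioperads and properads ([ET], [Q]; see also [T]). In (2), the weight of a disc is its number of legs minus $2$. In $Q$ and $D$ we use $w$.

Lemma 1 and (1) give maps $\mathsf V_d^!\to Q\to D$. Both are isomorphisms in weights at most $2$. Indeed, weight $1$ consists of the generators. In weight $2$, all three properads have dimension $6$ for $(m,n)=(1,3)$, dimension $2$ for $(2,1)$, and no other components. Consequently
$$H_0K(D)=H_0K(Q)=\mathsf V_d .$$

## 3. Forgetting directions

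Let $C$ be $Q$ or $D$, and write $\lambda=\lambda_{d-3}$. A graph in $K(C)$ glues to a surface $\Sigma$, possibly with windows. The differential preserves $\Sigma$, so $K(C)=\bigoplus_\Sigma K(C)_\Sigma$.

Fix a stable $\Sigma$ and put $\Gamma=\Gamma(\Sigma)$. A *decomposition* $G$ is an isotopy class of systems of cooriented cuts that exhibit $\Sigma$ as such a graph. Gluing identifies the product of the vertex lines with $\lambda(\Sigma)$. Hence
$$K(C)_\Sigma=\Big(\prod_G\det(\mathrm{Vert}\,G)\otimes\lambda(\Sigma)^*\Big)^\Gamma .$$
The differential splits a vertex into an upper vertex $u$ and a lower vertex, with edges directed from upper to lower. If the lower vertex keeps the old name, the differential acts on orientations by $\omega\mapsto u\wedge\omega$.

An *arc* is an isotopy class of properly embedded intervals that avoid the legs and do not cut off a disc containing at most one leg. An *arc system* $\alpha$ is a possibly empty set of distinct disjoint arcs. Maximal systems have
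$$N=m+n-3+3L$$
arcs. Call $\alpha$ *$Q$-admissible* if it meets every window, and *$D$-admissible* if it cuts $\Sigma$ into discs. Define
$$\mathcal A_C(\Sigma)=\prod_{\alpha\ C\text{-admissible}}\det(\alpha).$$
The system $\alpha$ has degree $N-|\alpha|$, and the differential adds an arc $a$ by $\omega\mapsto a\wedge\omega$.

**Proposition 2.** *There is a quasi-isomorphism $K(C)_\Sigma\to(\mathcal A_C(\Sigma)\otimes\lambda^*)^\Gamma$. For $C=D$, the same holds before taking invariants, with direct sums in place of products.*

*Proof.* Erasing the strips $c$ from a decomposition leaves an admissible system $\alpha$. Form the graph whose vertices are the pieces of $\Sigma\setminus\alpha$ and an extra root. Its edge set $E$ consists of $\alpha$ and the output legs, the latter joined to the root.

A decomposition over $\alpha$ is the choice of a nonempty set $O_v$ of outgoing edges at each piece $v$, with no directed cycle. In particular, no loop is chosen and no edge is chosen from both ends. Each unchosen edge carries a strip $c$.

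*The map.* Call $G$ *simple* if all $O_v$ are singletons. In that case $\mathrm{Vert}\,G$ is in bijection with $E$: a piece corresponds to its outgoing edge, and a strip to the edge carrying it. Since the outputs are ordered, this gives $\phi:\det(\mathrm{Vert}\,G)\to\det(\alpha)$. Put $\phi=0$ on all other decompositions. The map preserves degree because $w-m=N$.

If $G$ is simple, the simple terms of $\partial G$ correspond bijectively to the arcs $a$ that can be added to $\alpha$. The new vertex is a piece if $a$ separates an old piece, and a strip $c$ otherwise. In both cases the new vertex corresponds to $a$, so $\phi\partial G=\partial\phi G$.

If $G$ is not simple, $\partial G$ has simple terms only when one set is $O_v=\{e,f\}$ and all the others are singletons. There are then two simple terms, obtained by splitting off a strip on $e$ or on $f$. They contribute $e\wedge f+f\wedge e=0$. Thus $\phi$ is a chain map.

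*The fibres.* Filter by $|\alpha|$. The associated graded differential removes one element from one $O_v$, leaving it nonempty. We have
$$\det(\mathrm{Vert}\,G)\cong\det(\text{pieces})\otimes\det(E)\otimes\det\Big(\coprod_vO_v\Big)^{*}.$$
So the complex over $\alpha$ is the cellular chain complex of
$$X=\bigcup_{(O_v)\text{ acyclic}}\ \prod_v\Delta(O_v),$$
where $\Delta(O_v)$ is the simplex on $O_v$.

This space is contractible. Choose a vertex $v$ joined to the root by an edge $e$. Adding $e$ to $O_v$ never creates a cycle, so $X$ deformation retracts linearly onto the subspace $O_v=\{e\}$. That subspace is the space $X$ of the graph in which $v$ is merged with the root. Induction on the number of vertices proves the claim.

Since $\phi$ is nonzero on $H_0(X)$, it is a quasi-isomorphism over each $\alpha$. The stabilizer of $\alpha$ acts on these finite complexes through a finite group, so taking invariants is exact. The filtration is finite, and both statements follow. ∎

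We use the ribbon graph theorem in the following form ([H]; see [C1] for surfaces with legs). *The $D$-admissible systems index the cells of a contractible regular CW complex. The cell $\alpha$ has dimension $N-|\alpha|$, and its faces are obtained by adding arcs.* The group $\Gamma$ acts freely on the cells, since an automorphism of a connected ribbon graph that fixes a leg is trivial.

**Proposition 3.** *We have $H_i(K(D)_\Sigma)\cong H_i(\Gamma(\Sigma);\lambda_{-d}(\Sigma))$. Moreover, (1) is an isomorphism and $\mathsf V_d^!\cong Q$.*

*Proof.* The case of strips is clear, so let $\Sigma$ be stable.

On a simply connected regular CW complex, any incidence numbers $\pm1$ with $\partial^2=0$ agree with the cellular ones after changing signs of basis elements. Indeed, the edges define a local system, which is flat because $\partial^2=0$, hence trivial. The higher cells are then oriented inductively.

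By Proposition 2, the complex of finite sums of decompositions, tensored with $\lambda^*$, is therefore a free $k\Gamma$-resolution of a one-dimensional module. Its degree zero part is spanned by decompositions into the generators $\mu,c$ of $\mathsf V_d$. The boundaries there are the instances of the defining relations. Gluing as in (1) gives a nonzero equivariant map from this module to $\lambda_{-d}(\Sigma)$, which must be an isomorphism.

The action on decompositions is free, so invariant infinite sums are the same as coinvariants of finite sums. This proves the formula. Its case $i=0$ shows that (1) is an isomorphism.

Finally, $\mu\circ c$ is the annulus with one output and one window. Every surface with a window is obtained by gluing this annulus to an input of another surface. Lemma 1 now gives $\mathsf V_d^!\cong Q$. ∎

## 4. Proof of Theorem A

By (2), $\Omega(\mathsf Y_d^{¡})=K(D)/(c)$. Write $q$ for the degree inherited from $K(D)$. A vertex with $m_v$ outputs and $n_v$ inputs contributes $n_v+2m_v-4$ to $q$, and $n_v+m_v-3$ to the syzygy degree for $\mathsf Y_d$. Since $\sum_v(m_v-1)=m-1+L$, that syzygy degree equals
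$$q-(m-1+L).\tag{3}$$

Let $\mathcal R$ be obtained from $K(D)$ by freely adjoining a generator $h$ with $\partial h=c$ and $q(h)=1$. It has the same legs and symmetry as $c$.

The projection $\mathcal R\to K(D)/(c)$ is a quasi-isomorphism. To see this, filter by the number of vertices. A graph with $j$ vertices of type $c$ or $h$ contributes the $j$-th tensor power of the complex $kh\to kc$. This is acyclic for $j>0$.

Fix a stable $\Sigma$, and now filter $\mathcal R_\Sigma$ by the number $p$ of vertices $h$. Deleting these vertices leaves graphs of $K(D)$ on surfaces $\Sigma_1,\dots,\Sigma_t$, possibly identity strips. Each $\Sigma_j$ contains an output of $\Sigma$, because $h$ has no inputs. If $L_j$ is the loop order of $\Sigma_j$, then
$$t\le m,\qquad p+\sum_jL_j=t-1+L.\tag{4}$$
After labelling the vertices $h$ and their outputs, the $p$-th graded piece becomes a direct sum of complexes
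$$K(D)_{\Sigma_1}\otimes\dots\otimes K(D)_{\Sigma_t},\quad\text{shifted up by }p.\tag{5}$$
Forgetting the labels takes coinvariants under a finite group, which is a direct summand.

**The case $L\le1$.** Each $\Gamma(\Sigma_j)$ is trivial, except that it may be $\mathbb Z$ when $L_j=1$. By Proposition 3 and (4), the homology of (5) lies in degrees
$$q\le p+\sum_j L_j\le m-1+L.$$
By (3), there is no homology in positive syzygy degree.

**The case $L\ge2$.** Let $\Sigma$ be the sphere with $L+1$ boundary circles, each carrying one leg, exactly one of which is an output. Then $t=1$. The surface $\Sigma_1$ is planar, has no windows, and has loop order $\ell=L-p$.

The group $\Gamma(\Sigma_1)$ is $\mathbb Z^\ell\times PB_\ell$, where $PB_\ell$ is the pure braid group, and it acts trivially on $\lambda_{-d}$. For $\ell\ge1$, its top homology lies in degree $2\ell-1$ and has dimension $(\ell-1)!$, by Arnold's computation [A]. For $\ell=0$ the group is trivial.

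Every graded piece with $p\ge1$ therefore has homology only in degrees
$$q\le\max(2L-1-p,\;L)\le2L-2 .$$
The piece $p=0$ is the subcomplex $K(D)_\Sigma$. The long exact sequence gives
$$H_{2L-1}(\mathcal R_\Sigma)\cong H_{2L-1}(\mathbb Z^L\times PB_L;k)\cong k^{(L-1)!}.$$
By (3), these classes have syzygy degree $L-1>0$. ∎

## 5. Proof of Theorem B

The dioperadic complexes split according to the disc, that is, the cyclic order of the legs. Following Khoroshkin [Kh], choose a leg as root. Colour an edge or leg $A$ if it points towards the root, and $M$ otherwise. The dioperadic bar complex of a disc is then a component of the bar complex of a two-coloured nonsymmetric operad. This holds for every choice of root.

### 5.1. The dioperads $\mathsf V_{d,\varepsilon}$

If $\varepsilon=(-1)^d$, apply Proposition 3 to discs. The other two parity cases are dual to each other by Lemma 1, and a quadratic dioperad is Koszul if and only if its dual is. So let $\mathsf P=\mathsf V_{d,-1}$ with $d$ even.

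The rooted generators are the products $\mu:AA\to A$, $AM\to M$, $MA\to M$, and the map $c:M\to A$. For $c$, we take the first output to point towards the root. Rooting the invariance relation at each of its three legs gives
$$c\circ\mu=\mu\circ_1c\ \text{ on }MA,\qquad c\circ\mu=\mu\circ_2c\ \text{ on }AM,\qquad \mu\circ_1c=\varepsilon\,\mu\circ_2c\ \text{ on }MM.\tag{6}$$

**Lemma 4.** *In both $\mathsf P$ and $\mathsf P^!$, the component of a disc with $m\le2$ outputs is one-dimensional, and all its monomials are nonzero. For $m\ge3$ the component is zero.*

*Proof.* By Lemma 1, both have the form $\mathsf V_{e,\varepsilon}$ with $\varepsilon(-1)^e=-1$.

If $m\le2$, a monomial contains at most one $c$. Order its outputs by the labels of the outputs of the disc. Then neither $e$ nor $\varepsilon$ enters the relations, so Proposition 3 applies.

The relations are binomial. In $\mathsf V_e$, the component of any disc is one-dimensional and all monomials are nonzero. Hence any two monomials for the same disc are joined by a chain of relations. They therefore agree up to sign in $\mathsf V_{e,\varepsilon}$ as well.

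If $m\ge3$, one of these monomials contains $T=\mu(c,c)$. Composing the last relation of (6) with $c$ and using the first two gives $T=\varepsilon(-1)^eT$. Thus $T=0$. ∎

**Lemma 5.** *Every disc of positive weight has a root for which its component of the Koszul complex $\mathsf P^{¡}\circ\mathsf P$ is acyclic.*

*Proof.* We always root at an output. By Lemma 4, a basis element is a division of the word of leaves into consecutive blocks, with a colour for each block. Each block must define a nonzero component of $\mathsf P$, identities included. The word of colours must define a nonzero component of $\mathsf P^{¡}$. The differential merges adjacent blocks by $\mu$ or applies $c$ to a block.

*Suppose the disc has an input.* Choose the root so that the first leaf is an input, of colour $A$. The elements whose first block has length at least two form a subcomplex. Merging the first two blocks maps the remaining basis elements bijectively onto the basis of this subcomplex, with nonzero coefficients. This follows from Lemma 4, since adding or removing an input does not change the number of outputs. The complex is thus the cone of an isomorphism.

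*Suppose the disc has no input.* The word of leaves is $M^r$ with $r\ge1$. A block of colour $A$ has length one and carries $c$. A block of colour $M$ has length one or two, and there is at most one such block. The basis therefore consists of:

* $g$, in which all blocks have colour $A$;
* $e_1,\dots,e_r$, where $e_i$ has the single leaf $i$ as its $M$-block;
* $f_1,\dots,f_{r-1}$, where $f_i$ has the leaves $i,i+1$ as its $M$-block.

The differential maps the span of the $e_i$ to the span of $g$ and the $f_i$. On the factor $\mathsf P^{¡}$, it is transposed to composition with the dual generators $\bar\mu,\bar c$ of $\mathsf P^!$. The factor $\mathsf P$ is even and contributes no Koszul signs.

Choose an $r$-ary product $a\in\mathsf P^!$. Take $g$ dual to $a$, and $e_i$ dual to $a\circ_i\bar c$. Up to one common sign, the coefficient of $g$ in each $\partial e_i$ is then $1$.

For $i<r$, write $a=b\circ_i\bar\mu$. Then
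$$a\circ_i\bar c=b\circ_i(\bar\mu\circ_1\bar c),\qquad a\circ_{i+1}\bar c=b\circ_i(\bar\mu\circ_2\bar c).$$
The duals of the first two relations in (6) rewrite both expressions in the form $(b\circ_i\bar c)\circ_i\bar\mu$, with the same sign. The merged block carries $\mu\circ_2c$ in $\partial e_i$ and $\mu\circ_1c$ in $\partial e_{i+1}$. These are opposite, because $\varepsilon=-1$.

After normalizing the $f_i$, we obtain
$$\partial e_i=g+f_i-f_{i-1},\qquad f_0=f_r=0 .$$
The $f$-coefficients force a cycle to be a multiple of $\sum_i e_i$. But $\partial\sum_ie_i=r\,g\ne0$ in characteristic zero. Hence $\partial$ is an isomorphism between two spaces of dimension $r$. ∎

We now show by induction on weight that $\mathsf P^{¡}\to B\mathsf P$ is a quasi-isomorphism on every disc. Root the disc as in Lemma 5. The augmented bar complex $B\mathsf P\circ\mathsf P$ is always acyclic in positive weight [LoV, §6.5]. So $\mathsf P^{¡}\circ\mathsf P\to B\mathsf P\circ\mathsf P$ is a quasi-isomorphism on this component.

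Filter by the weight of the left factor. On all graded pieces except the top one, the map is a quasi-isomorphism by induction. It is therefore one on the top piece, which is the map $\mathsf P^{¡}\to B\mathsf P$ for our disc. This proves (i). ∎

### 5.2. The dioperad $\mathsf{BIB}_d$

We use a PBW argument in the style of Priddy and Hoffbeck [Ho]. The general constructions of [Kh] are closely related.

By (2), the bar complex of the dual has a basis of directed planar trees without sources or sinks. The differential contracts edges, with coefficients $\pm1$. Root the trees at a fixed leg. A vertex with parent-edge colour $y$ and child colours $x_1,\dots,x_s$ is allowed exactly when $y\in\{x_1,\dots,x_s\}$.

Call a binary vertex *plain* if $x_1=y$. For a binary tree $t$, define
$$\kappa(t)=\Big(\sum_v\#\{\text{leaves of the left subtree of }v\},\ \ \#\{\text{non-plain vertices}\}\Big),$$
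ordered lexicographically.

Every tree $T$ has a unique binary refinement $\nu(T)$ that minimizes $\kappa$. This can be checked separately at each vertex. The first coordinate forces the right comb. Let $j$ be the first index with $x_j=y$. The first $j-1$ vertices of the comb are then necessarily non-plain, with forced colours. Exactly one colouring makes all the remaining vertices plain, and that colouring is allowed.

Call an internal edge of a binary tree *normal* if it joins a vertex $v$ to its right child $v'$, and $v'$ is plain whenever $v$ is. The description above shows that $\nu(T)=t$ exactly when $T$ is obtained from $t$ by contracting a set of normal edges.

Contracting an edge enlarges the set of refinements. So it cannot increase $\kappa(\nu(T))$, and it preserves this value only if it preserves $\nu(T)$. Filter by this value. The associated graded complex is a sum, over binary trees $t$, of cubes indexed by the sets of normal edges of $t$.

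If $t$ has a normal edge, contracting that edge exhibits its cube as the cone of an isomorphism. Otherwise the cube consists of $t$ alone, which has syzygy degree $0$. This proves (ii). ∎

## 6. Proof of Theorem C

By Propositions 2 and 3, the summand of $\Omega(\mathsf V_d^{¡})$ for a stable surface $\Sigma$ is quasi-isomorphic to
$$\mathcal A(\Sigma)=(\mathcal A_Q(\Sigma)\otimes\lambda^*)^\Gamma .$$
If there are no windows, this is the augmented cochain complex of Penner's quotient arc complex. The windowless cases of §6.1 also follow from his classification of spherical arc complexes [P].

We first describe the effect of adding a leg $b$ in a component $I$ of $\partial\Sigma\setminus\text{legs}$. Erasing $b$ from an arc system preserves the number of arcs, unless $b$ lies in a triangle. In that case the triangle collapses and one arc is lost. So the systems over $\alpha$ correspond to two kinds of *positions* for $b$:

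* a gap of $I\setminus\alpha$, which adds no arc;
* an arc end on $I$, or an endpoint of $I$, which doubles that arc or the adjacent leg and adds one arc.

If $I$ is a circle, this description is understood modulo mapping classes.

### 6.1. Exactness for $L\le2$

Suppose $I$ is an interval, and let $\Sigma'$ be the surface with the new leg. The systems containing the arc that cuts off $b$ and a fixed neighbouring leg form a subcomplex of $\mathcal A(\Sigma')$ isomorphic to $\mathcal A(\Sigma)$.

Filter by $|\alpha|$. The positions over $\alpha$ give the chain complex of a subdivided closed interval, and the subcomplex gives one endpoint. Hence the inclusion is a quasi-isomorphism. We may therefore assume that $\Sigma$ is a triangle, or has at most one leg on each boundary circle.

*Triangle, or annulus with a window.* There is one admissible system, and it is maximal.

*Annulus with two legs.* There is one orbit each of systems with $0$, $1$ and $2$ arcs. The first differential is nonzero, so only the maximal system contributes to homology.

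*Torus with one boundary circle.* A once-punctured torus has one orbit each of systems with $1$, $2$ and $3$ arcs. Each stabilizer is transitive on gaps and on arc ends. Record a system on $\Sigma$ by the order of its arc ends along the boundary. The orbits are then
$$\varnothing;\qquad aa;\qquad aabb,\ abab;\qquad abacbc,\ abcabc;\qquad\text{one maximal system}.$$
The transposed differential deletes arcs. It sends $aa$ to $\pm\varnothing$ and $abcabc$ to an odd multiple of $abab$. It sends $abacbc$ to $\pm aabb$ plus a multiple of $abab$. Again only the maximal system contributes.

*Pair of pants with $r$ legs and $s=3-r$ windows.* Let $\Gamma_0\subset\Gamma$ be the subgroup preserving each window. A stabilizer in $\Gamma_0$ fixes every arc of a system. Indeed, arc ends on a circle with a leg are linearly ordered, and any other arc is determined by the windows it meets.

So the $\Gamma_0$-invariant complex computes the compactly supported cohomology of the space $Z$ of orbits of positively weighted admissible systems.

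Replace the arcs by bands whose widths are their weights. With the legs forgotten, a band system on a pair of pants is determined by its total widths $\ell_1,\ell_2,\ell_3\ge0$ at the three circles, and all triples occur. The band ends at circle $i$ join up into a circle of length $\ell_i$, and the position of a leg is a point of that circle. These are the Dehn–Thurston coordinates [PH, §1.2], with twists taken modulo $\ell_i$.

Each circle with a leg thus contributes a plane in polar coordinates, and each window contributes $\ell_i>0$. Hence
$$Z\cong\mathbb C^r\times\mathbb R_{>0}^s .$$
Its compactly supported cohomology lies in dimension $2r+s=N$, which is syzygy degree $0$. Taking invariants under the finite group $\Gamma/\Gamma_0$ preserves this.

These are all the surfaces with $L\le2$.

### 6.2. Failure for $L\ge3$

Let $\Sigma$ be the sphere with one window and $L$ further boundary circles, each carrying one leg. Then $N=4L-3$, and $\Gamma$ acts trivially on $\lambda$.

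A stabilizer again fixes each arc. This is clear for arcs meeting a circle with a leg. Any other arc is a loop at the window, and is determined within its system by how it separates the other circles. Thus $\mathcal A(\Sigma)$ has one basis element per orbit, and
$$\chi(\mathcal A(\Sigma))=-\sum_{[\alpha]}(-1)^{|\alpha|}.$$

Number the circles with legs. Consider the orbits for which $i$ is the first such circle met, and erase the leg on that circle, keeping the circle labelled. Over each resulting system, gaps and arc ends alternate around the circle, and the stabilizer acts on them by rotations. There are therefore equally many orbits of the two kinds of positions. Their contributions cancel.

Only the nonempty systems of loops at the window remain. Their orbits correspond to plane trees with at least one edge, with the labels $1,\dots,L$ distributed among the vertices, such that unlabelled vertices have valence at least three. Let $T_L$ be the number of these trees, counted with sign $(-1)^{\#\text{edges}}$. Then $T_1=0$.

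A new label can be inserted into a tree with $v$ vertices and $e=v-1\geq 1$ edges in the following ways.

| Place of the new label | Choices | New edges |
|---|---|---|
| An existing vertex | $v$ | 0 |
| A new vertex subdividing an edge | $e$ | 1 |
| A new leaf at a corner | $2e$ | 1 |
| A new leaf attached to a side of an edge | $2e$ | 2 |

The signed total is $v-e-2e+2e=1$. Every tree with $L+1$ labels arises exactly once in this way, except the single edge separating the new label from all the others. Hence $T_{L+1}=T_L-1$, so $T_L=1-L$ and $\chi(\mathcal A(\Sigma))=L-1$.

By Proposition 3, $\dim H_0(\mathcal A(\Sigma))=1$. Therefore
$$\sum_{i>0}(-1)^i\dim H_i(\mathcal A(\Sigma))=L-2\neq0 .$$
This proves Theorem C. ∎
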